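\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\odd}{\sum_{k\ \mathrm{odd}}}

\begin{document}

\title[Global convergence of EM for an HMM]{Global convergence of the EM algorithm for a hidden Markov chain in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric two-state Markov chain with unknown switching rate and unknown vector amplitude is observed in white noise. We prove that, at every signal-to-noise ratio, the limiting log-likelihood has no spurious local maxima, and that for large samples the EM (Baum--Welch) algorithm converges to the Maximum Likelihood Estimator from almost every starting point. The proof rests on an exact energy identity for the misspecified filter. In discrete time the method gives unimodality in the transition probability for every known symmetric channel. For chains with any number of states and unknown levels, we exclude regular spurious critical points in strong noise. With known levels, EM can fail already for three states.
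\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setting and the main results}
Let $S=(S_t)_{t\ge0}$ be the \emph{telegraph signal}, that is, the stationary Markov chain on $\{-1,1\}$ which changes sign at rate $\lambda$. It is observed through
$$
X_t=h\int_0^tS_r\,dr+B_t,
$$
where $h\in\Real^p$ and $B$ is an independent standard Brownian motion in $\Real^p$. The parameter $\theta=(\lambda,h)\in\varTheta:=(0,\infty)\times\Real^p$ is unknown. Its actual value is $\theta_0=(\lambda_0,h_0)$ with $h_0\ne0$. The sign of $h$ cannot be identified.

The filter for the model $\theta$ is $\E_\theta(S_t|\F^X_t)=\tanh z_t$, where (see \cite{LS})
\begin{equation}\label{filter}
dz_t=-\lambda\sinh(2z_t)\,dt+h\cdot dX_t,\qquad z_0=0,
\end{equation}
and the normalized log-likelihood with respect to the Wiener measure is
\begin{equation}\label{lik}
\ell_T(\theta)=\frac1T\int_0^T\tanh z_t\;h\cdot dX_t-\frac{|h|^2}{2T}\int_0^T\tanh^2z_t\,dt .
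\end{equation}
Fix a compact neighborhood $\bar\varTheta\subset\varTheta$ of $\theta_0$, arbitrarily large and invariant under $h\mapsto-h$. The Maximum Likelihood Estimator (MLE) is a maximizer of $\ell_T$ over $\bar\varTheta$. The function $\ell_T$ is not concave, and the standard way to maximize it is the EM algorithm \cite{BPSW,DZ,ZD}. It iterates the map
$$
M_T(\theta)=\frac1T\,\E_\theta\Big[\Big(N_T,\int_0^TS_t\,dX_t\Big)\Big|\F^X_T\Big],
$$
where $N_T$ is the number of jumps of $S$ on $[0,T]$.

P.~Chigansky \cite{Ch} developed the large sample theory of the MLE for Markov chains in white noise, with the telegraph signal as the worked example. He pointed out (Remark 1.3 there) that it is not known whether EM actually finds this estimator. We show that for the telegraph signal it does. Put $\varTheta_+=\{\theta\in\varTheta:h\cdot h_0>0\}$.

\begin{thm}\label{thm-land}
As $T\to\infty$, $\ell_T$ converges in probability, in $C^2$ on compacts, to a deterministic function $\ell$, which is even in $h$. For every $\lambda_0>0$ and $h_0\neq0$,
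\begin{equation}\label{star}
(\theta_0-\theta)\cdot\nabla\ell(\theta)>0,\qquad\forall\,\theta\in\varTheta_+\setminus\{\theta_0\},
\end{equation}
and $\nabla^2\ell(\theta_0)$ is negative definite. The only critical points of $\ell$ are the global maxima $(\lambda_0,\pm h_0)$ and the points $(\lambda,0)$. The latter are not local maxima.
\end{thm}

\begin{thm}\label{thm-em}
Let $\K\subset\varTheta$ be a compact set which does not meet the hyperplane $h\cdot h_0=0$. There are constants $C$ and $q<1$ such that the following holds with probability tending to one as $T\to\infty$. The MLE is unique up to the sign of $h$, and
$$
\big|M_T^j(\theta)-\hat\theta_T\big|\le Cq^j,\qquad\forall\,\theta\in\K,\ j\ge0,
$$
where $\hat\theta_T$ is the version of the MLE on the same side of the hyperplane as $\theta$.
\end{thm}

\begin{rem}
The difference $\ell(\theta_0)-\ell(\theta)$ is the Kullback--Leibler rate between the observation laws. By \eqref{star} it strictly increases along every segment in $\varTheta_+$ issuing from $\theta_0$. There is no restriction on the signal-to-noise ratio or the switching rate, and the algorithm is not modified in any way. Both theorems remain true, with the same proofs, if $h=h_0$ is known and only $\lambda$ is updated. After subtracting $t/2$ from $X_t$, this covers the example in \cite[Section 4]{Ch}.
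\end{rem}

\begin{rem}
Three further results indicate how far the phenomenon extends. In discrete time the limiting likelihood is unimodal in the transition probability for \emph{any} known symmetric channel (Theorem \ref{thm-disc}). For \emph{any} number of states, with all rates and levels unknown, a compact set of regular models contains no spurious critical point once the noise is strong enough (Theorem \ref{thm-d}). On the other hand, in the full generality of \cite{Ch}, where the levels are known, EM need not find the MLE (Proposition \ref{prop-ex}).
\end{rem}

\subsection{Local versus global convergence}
The asymptotic theory of hidden Markov models (HMM) concerns the global maximizer of the likelihood: see \cite{BRR,DMOH} in discrete time and \cite{Ch,EN} in continuous time. The classical results on EM \cite{BPSW,Wu} and on recursive maximum likelihood \cite{T} only deliver a critical point. To join the two theories one has to locate the critical points.

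The closest earlier work is by F.~Yang, S.~Balakrishnan and M.~Wainwright \cite{YBW}, who describe the question of when the Baum--Welch algorithm gets trapped as open for several decades. For the discrete time version of our model they prove linear convergence to a small neighborhood of the true parameter. They require a large signal-to-noise ratio and a starting point in a ball around the true value. For binary models on trees, related local results appear in \cite{CLR}.

Global results are known in two other settings. One is linear Gaussian models: ARMA processes \cite{AS} and Gaussian latent trees \cite{DDK}. The other is mixtures with independent observations, starting with the balanced mixture of two Gaussians \cite{XHM,DTZ}; see \cite{Free} for recent work and \cite{Jin} for failure with three components. Theorems \ref{thm-land} and \ref{thm-em} are the HMM counterpart of \cite{XHM,DTZ}. In those settings the limiting likelihood is an explicit integral. Here it is the Lyapunov exponent of a misspecified Zakai equation, for which no closed form is available. We know of no earlier global convergence theorem for EM in an HMM whose filter is nonlinear and has infinite memory.

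Section \ref{sec-idea} presents the key identity and Section \ref{sec-proof} proves the main theorems. The two extensions are in Section \ref{sec-ext}, the counterexample is in Section \ref{sec-ex}, and Section \ref{sec-dis} describes what remains open.

\subsection*{Notations and conventions}
$\P$ and $\E$ refer to the true parameter. The letters $c,C$ denote positive constants, which may change from line to line. Sequences are indexed by $n\ge0$, and $\|\cdot\|$ is their $\ell^2$ norm. Transposition is denoted by $*$. In Sections \ref{sec-idea} and \ref{sec-proof},
$$
a:=h\cdot h_0,\qquad b:=|h|^2,\qquad \Psi:=(\theta_0-\theta)\cdot\nabla\ell(\theta).
$$

\section{The calibration defect}\label{sec-idea}

Run the filter for the model $\theta$ on data generated by $\theta_0$, and let $\check z$ be the stationary solution of \eqref{filter} (Lemma \ref{lem-reg}). Define
$$
Z=S_0\check z_0,\qquad U=\tanh Z,\qquad m_n=\E U^n,\qquad\nu_n=m_n-m_{n+1}.
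$$
The \emph{calibration defect} is the odd part of $\nu$:
$$
\delta_k=\nu_k=\E\big[(S_0-\tanh\check z_0)\tanh^k\check z_0\big]\quad(k\text{ odd}),\qquad\delta_k=0\quad(k\text{ even}).
$$
For $\theta=\theta_0$ the filter is a conditional expectation, so $\delta=0$. These are the Nishimori identities, familiar in spin glass and coding theory \cite{N,RU}. It turns out that the slope of the likelihood is governed by the energy of their violation.

Let $Z'$ be an independent copy of $Z$, let $U'=\tanh Z'$, and put
$$
V=\tanh(Z+Z')=\frac{U+U'}{1+UU'},\qquad\alpha=\E V,\qquad\beta=\E V^2 .
$$
One may think of $Z'$ as the backward filter and of $V$ as the smoother. Finally, let
$$
(J\nu)_n=n\nu_{n-1}-(n+1)\nu_{n+1}.
$$
The operator $J$ is skew-symmetric on rapidly decreasing sequences, and it exchanges even and odd indices.

\begin{prop}\label{prop-id}
For every $\theta\in\varTheta$,
\begin{equation}\label{id}
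\Psi=\odd\big(4\lambda k+2\lambda+2\lambda_0+2a-b\big)\delta_k^2+b\|J\delta\|^2+\alpha|h-h_0|^2 .
\end{equation}
\end{prop}

We shall see that $\alpha>0$ on $\varTheta_+$, so \eqref{id} is a sum of squares when $b\le2a$. When $b\ge2a$, the model grossly overstates the signal. Then $\delta$ has a fixed sign, and a separate argument applies.

\section{The proof}\label{sec-proof}

\subsection{Preliminary results}
The following routine facts are verified in Appendix \ref{sec-app}.

\begin{lem}\label{lem-reg}
Extend $S$ and $X$ to negative times. The solutions of \eqref{filter} started from $0$ at time $s$ converge, as $s\to-\infty$, to a stationary solution $\check z$. All exponential moments of $Z$ are finite. The moments $m_n$ are continuous in $\theta$, and $\E|U|^n=O(n^{-r})$ for every $r$, locally uniformly in $\theta$. Moreover, $\ell_T$ converges in probability, in $C^2$ on compacts, to
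\begin{equation}\label{ell}
\ell=am_1-\tfrac b2m_2 .
\end{equation}
\end{lem}

In particular, all the series in this section converge absolutely. For $n\ge1$ put $g_n=m_{n-1}-m_{n+1}$ and $(Dm)_n=ng_n$, with $(Dm)_0=0$. Note that $g_k=\E U^{k-1}(1-U^2)\ge0$ for odd $k$.

Apply the It\^o formula to the stationary process $S_t\check z_t$. For smooth $\varphi$, bounded together with two derivatives, it gives
\begin{equation}\label{gen}
\E\Big[\tfrac b2\varphi''(Z)+(a-\lambda\sinh2Z)\varphi'(Z)\Big]=\lambda_0\E\big[\varphi(Z)-\varphi(-Z)\big].
\end{equation}
For $\varphi=\tanh^n$ we have $\varphi'=n(\tanh^{n-1}-\tanh^{n+1})$ and $\varphi'(z)\sinh2z=2n\varphi(z)$. Hence
\begin{equation}\label{mom}
\big(2\lambda n+2\lambda_0\mathbf 1_{\{n\text{ odd}\}}\big)m_n=\tfrac b2(D^2m)_n+a(Dm)_n .
\end{equation}

Since $1-V^2=(1-U^2)(1-U'^2)/(1+UU')^2$, expansion in powers of $UU'$ yields
\begin{equation}\label{ab}
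\alpha=2\odd m_kg_k,\qquad\beta=m_0^2+\sum_{n\ge1}(-1)^nng_n^2 .
\end{equation}
We also need the sums
$$
\Delta=\sum_{n\ge1}(-1)^nm_n^2,\qquad\Gamma=\odd\frac{m_k^2}k .
$$

\begin{lem}\label{lem-grad}
We have
\begin{gather}
\ell=2\lambda\Delta-2\lambda_0\Gamma+a\alpha-\tfrac b2\beta,\label{quad}\\
\partial_\lambda\ell=2\Delta,\qquad\nabla_h\ell=\alpha h_0-\beta h.\label{grad}
\end{gather}
\end{lem}

\begin{proof}
Using \eqref{ab}, regard the right hand side of \eqref{quad} as a quadratic form $Q_\theta$ in an arbitrary rapidly decreasing sequence $(m_n)_{n\ge0}$. For $n\ge1$,
$$
\frac{\partial\alpha}{\partial m_n}=-2(-1)^ng_n,\qquad
\frac{\partial\beta}{\partial m_n}=2(-1)^n\big[(n-1)g_{n-1}-(n+1)g_{n+1}\big].
$$
So $\partial Q_\theta/\partial m_n$ is $2(-1)^n/n$ times the difference of the two sides of \eqref{mom}, and it vanishes at the moment sequence $m=m(\theta)$. By Euler's identity and $m_0=1$,
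$$
Q_\theta(m)=\tfrac12\,\partial Q_\theta/\partial m_0=am_1-\tfrac b2m_2,
$$
which is \eqref{quad}.

Let $m'=m(\theta')$. As $m'_0=m_0$, the associated symmetric bilinear forms satisfy $Q_\theta(m,m')=Q_\theta(m)$ and $Q_{\theta'}(m,m')=Q_{\theta'}(m')$. Thus
$$
\ell(\theta')-\ell(\theta)=(Q_{\theta'}-Q_\theta)(m,m').
$$
Now let $\theta'\to\theta$ and use Lemma \ref{lem-reg} to get \eqref{grad}.
\end{proof}

It follows from \eqref{grad} that
\begin{align}
\Psi&=2(\lambda_0-\lambda)\Delta+(|h_0|^2-a)\alpha+(b-a)\beta\label{psi1}\\
&=2(\lambda_0-\lambda)\Delta+(a-b)(\alpha-\beta)+\alpha|h-h_0|^2.\label{psi2}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop-id}]
Since $g_n=\nu_{n-1}+\nu_n$, we have $(Dm)_n-(Dm)_{n+1}=((J-1)\nu)_n$. The same rule applies with $Dm$ in place of $m$. Subtract equation \eqref{mom} with index $k+1$ from the one with odd index $k$:
\begin{multline}\label{defect}
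(2\lambda k+\lambda+\lambda_0)\delta_k+(\lambda_0-\lambda)(m_k+m_{k+1})\\
=\tfrac b2(J^2\delta)_k+(a-b)(J\nu)_k+(\tfrac b2-a)\delta_k .
\end{multline}
Multiply by $2\delta_k$ and sum over odd $k$. By skew-symmetry of $J$,
\begin{multline*}
\odd(4\lambda k+2\lambda+2\lambda_0+2a-b)\delta_k^2+b\|J\delta\|^2\\
=2(\lambda_0-\lambda)\Delta+2(a-b)\odd\nu_k(J\nu)_k .
\end{multline*}
On the other hand,
\begin{align*}
\alpha-\beta&=\E\frac{(U+U')(1-U)(1-U')}{(1+UU')^2}\\
&=2\sum_{n\ge1}(-1)^{n-1}n\,\nu_n\nu_{n-1}=2\odd\nu_k(J\nu)_k .
\end{align*}
Comparison with \eqref{psi2} gives \eqref{id}.
\end{proof}

\begin{lem}\label{lem-order}
If $a>0$, then $m_k>0$ for all odd $k$, and $\alpha>0$. If moreover $b\ge2a$, then $m_k\le m_{k+1}$ for all odd $k$, and $\alpha<2\beta$.
\end{lem}

\begin{proof}
By the symmetry $(S,B)\mapsto(-S,-B)$, the conditional law of $\check z_0$ given $S_0=\pm1$ is the law of $\pm Z$. Run two copies $S^\pm$ of the chain backwards in time from $S^\pm_0=\pm1$, independently until they meet and together afterwards. Drive the corresponding filters $z^\pm$ by the same $B$. Then $S^+\ge S^-$, strictly near time $0$, and
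$$
\frac d{dt}(z^+_t-z^-_t)=-\lambda(\sinh2z^+_t-\sinh2z^-_t)+a(S^+_t-S^-_t).
$$
Hence $z^+\ge z^-$ and $z_0^+>z_0^-$. So $\E\varphi(Z)\ge\E\varphi(-Z)$ for bounded nondecreasing $\varphi$, with strict inequality if $\varphi$ is strictly increasing. This gives $m_k>0$ for odd $k$, and $\alpha\ge2m_1g_1>0$.

Let $F_*(z)=\exp\{(2az-\lambda\cosh2z)/b\}$. Take $\varphi'=\psi/F_*$ in \eqref{gen}, where $\psi\ge0$ is smooth with compact support. We get $\E[\psi'(Z)/F_*(Z)]\ge0$. Thus the measure $\P(Z\in dz)/F_*(z)$ has a nonpositive distributional derivative. Therefore $Z$ has a density $F$ with $F/F_*$ nonincreasing. For $b\ge2a$ this implies
$$
F(z)\le e^{4az/b}F(-z)\le e^{2z}F(-z),\qquad z>0,
$$
and so, for odd $k$,
$$
m_k-m_{k+1}=\int_0^\infty\frac{\tanh^kz}{\cosh z}\big(e^{-z}F(z)-e^zF(-z)\big)dz\le0 .
$$

The identity $m_{k-1}^2-m_{k+1}^2=2m_{k+1}g_k+g_k^2$ and \eqref{ab} now give
$$
\alpha\le2\odd m_{k+1}g_k=1-\odd g_k^2,\qquad\beta\ge1-\odd kg_k^2 .
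$$
Put $s=U^2\in(0,1)$. By the Jensen inequality $g_k^2\le\E s^{k-1}(1-s)^2$, whence
\[
2\beta-\alpha\ge1-\E(1-s)^2\odd(2k-1)s^{k-1}=1-\E\frac{1+3s^2}{(1+s)^2}>0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-zero}
Let $\lambda$ range over a compact subset of $(0,\infty)$. Then $h_0\cdot\nabla_h\ell>0$ for all sufficiently small $h$ with $a>0$.
\end{lem}

\begin{proof}
For $n=1$, equation \eqref{mom} reads $2(\lambda+\lambda_0)m_1=ag_1-b(m_1-m_3)$. Since $m_3>0$, we get $m_1\ge ag_1/(2\lambda+2\lambda_0+b)$. Therefore
$$
h_0\cdot\nabla_h\ell=|h_0|^2\alpha-a\beta\ge a\Big(\frac{2|h_0|^2g_1^2}{2\lambda+2\lambda_0+b}-\beta\Big).
$$
As $h\to0$, Lemma \ref{lem-reg} gives $g_1\to1$ and $\beta\to0$, uniformly in $\lambda$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-land}}
The convergence is part of Lemma \ref{lem-reg}. Let $a>0$.

Suppose first that $b<2a$. All the terms in \eqref{id} are nonnegative. If $\Psi=0$, then $\delta=0$ and $h=h_0$. Equation \eqref{defect} with $k=1$ then becomes $(\lambda_0-\lambda)(m_1+m_2)=0$, so $\theta=\theta_0$.

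Suppose now that $t:=a/b\le1/2$. Lemma \ref{lem-order} gives $\Delta\ge0$, $0<\alpha<2\beta$ and, by \eqref{ell}, $\ell\le0$. Since $|h_0|^2\ge a^2/b$, formula \eqref{psi1} yields
\begin{equation}\label{psi3}
\Psi\ge2(\lambda_0-\lambda)\Delta+b(1-t)(\beta-t\alpha).
\end{equation}
This is positive if $\lambda\le\lambda_0$. For $\lambda>\lambda_0$, multiply \eqref{mom} by $m_n/n$ and sum over odd $n$:
$$
2\odd\Big(\lambda+\frac{\lambda_0}k\Big)m_k^2=\frac{a\alpha}2-\frac b2\sum_{n\ge2\ \mathrm{even}}ng_n^2 .
$$
The left hand side is at least $4\lambda_0\Gamma$, so $2\lambda_0\Gamma\le a\alpha/4$. Together with \eqref{quad} and $\ell\le0$, this gives $2\lambda\Delta\le b\beta/2-3a\alpha/4$. Substituting in \eqref{psi3},
$$
\Psi\ge b\Big[\Big(t^2-\frac t4\Big)\alpha+\Big(\frac12-t\Big)\beta\Big]
\ge b\alpha\Big(t^2-\frac{3t}4+\frac14\Big)\ge\frac7{64}\,b\alpha>0 .
$$
This proves \eqref{star}. Hence $\theta_0$ is the unique maximizer and the unique critical point in $\varTheta_+$.

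Near $\theta_0$, \eqref{id} gives $\Psi\ge c(\|\delta\|^2+|h-h_0|^2)$, while \eqref{defect} with $k=1$ gives $|\lambda-\lambda_0|\le C(\|\delta\|+|h-h_0|)$. So $\Psi\ge c|\theta-\theta_0|^2$, and $\nabla^2\ell(\theta_0)$ is negative definite.

The case $a<0$ follows by symmetry. If $a=0$, then $\ell\le0$ by \eqref{ell}, whereas $\ell(\theta_0)=|h_0|^2m_1/2>0$. If in addition $h\ne0$, then $Z$ does not vanish identically, by \eqref{mom} with $n=2$. So $h\cdot\nabla_h\ell=-b\beta<0$. Finally, the points $(\lambda,0)$ are critical by \eqref{grad}, and they are not local maxima by Lemma \ref{lem-zero}.\qed

\subsection{The proof of Theorem \ref{thm-em}}
Let $\tilde\E$ denote averaging over an auxiliary telegraph signal $\tilde S$ of unit rate, with $\tilde N_T$ jumps. Then
$$
\ell_T(\theta)+\lambda+\tfrac12|h|^2=1+\frac1T\log\tilde\E\exp\Big(\tilde N_T\log\lambda+h\cdot\int_0^T\tilde S_t\,dX_t\Big).
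$$
The right hand side is convex in $(\log\lambda,h)$, and by the Bayes formula its gradient in these variables is $M_T$. Hence $\ell+\lambda+|h|^2/2$ is convex in $(\log\lambda,h)$, and $M_T$ converges in probability, in $C^1$ on compacts, to
$$
M(\theta)=\big(\lambda(1+\partial_\lambda\ell),\ h+\nabla_h\ell\big).
$$
The map $M$ preserves $\varTheta_+$, because
$$
1+2\Delta=\E\frac{1-UU'}{1+UU'}>0,\qquad h_0\cdot(h+\nabla_h\ell)=|h_0|^2\alpha+a(1-\beta)>0 .
$$

\begin{lem}\label{lem-pop}
For every $\theta\in\varTheta_+$, $M^j(\theta)\to\theta_0$ as $j\to\infty$.
\end{lem}

\begin{proof}
Write the $j$-th step as $(\lambda,h)\mapsto(u\lambda,h+v)$. By convexity, it increases $\ell$ by at least
$$
\gamma_j=\lambda(u\log u-u+1)+\tfrac12|v|^2 .
$$
As $\ell\le\ell(\theta_0)$, we have $\sum_j\gamma_j<\infty$. If $|h|\ge2|h_0|$, then $b\ge2a$ and $h\cdot v=a\alpha-b\beta\le0$. In that case $|h+v|^2\le|h|^2+2\gamma_j$. So $h$ stays bounded.

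To control $\lambda$, consider $R(\theta)=\lambda-\lambda_0\log\lambda+\frac12|h-h_0|^2$. Put $w=(h-h_0)\cdot v$. The increment of $R$ can be written in two ways:
\begin{multline*}
(\lambda-\lambda_0)(u-1)+w+\lambda_0(u-1-\log u)+\tfrac12|v|^2\\
=(\lambda-\lambda_0)\log u+w+\lambda(u-1-\log u)+\tfrac12|v|^2 .
\end{multline*}
By \eqref{star}, $w\le(\lambda_0-\lambda)(u-1)$. Also $u-1-\log u\le2(u\log u-u+1)$ for $u\ge1/2$.

Let $j$ be large. If $\lambda\ge\lambda_0/2$, then $u\ge1/2$ because $\gamma_j$ is small, and the first expression is at most $4\gamma_j$. If $\lambda<\lambda_0/2$, put $s=w/(\lambda_0-\lambda)$, so that $s^2\le C\gamma_j$. Then $u\ge1+s\ge1/2$ and $\log u\ge s-s^2$, and the second expression is at most $\lambda_0s^2+2\gamma_j\le C\gamma_j$. Thus $R$ is bounded along the orbit, which therefore lies in a compact subset of $\varTheta$.

The steps tend to zero. So the limit set of the orbit is connected and consists of critical points with $a\ge0$. By Theorem \ref{thm-land}, either the orbit converges to $\theta_0$, or $h\to0$ along it. In the second case the positive numbers $a$ would eventually increase, by Lemma \ref{lem-zero}, which is impossible.
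\end{proof}

Let $G=\diag(\lambda_0,1,\dots,1)$. The Jacobian of $M$ at $\theta_0$ is $I+G\nabla^2\ell(\theta_0)$. Convexity and Theorem \ref{thm-land} give $-G^{-1}\le\nabla^2\ell(\theta_0)<0$. So, in the norm $|G^{-1/2}\cdot|$, the Jacobian has norm less than one on a small closed ball $O\subset\bar\varTheta\cap\varTheta_+$ centered at $\theta_0$.

By symmetry we may assume $\K\subset\varTheta_+$. By Lemma \ref{lem-pop} and compactness, $M^{j_0}(\K)$ lies in the interior of $O$ for some $j_0$. With probability tending to one, the following then hold for a fixed $q<1$:
\begin{itemize}
\item $M_T$ is a $q$-contraction of $O$ into itself;
\item $M_T^{j_0}(\K)\subset O$, and the earlier iterates lie in a fixed compact set;
\item all maximizers of $\ell_T$ over $\bar\varTheta$ lie in the interior of $O$ or of its reflection.
\end{itemize}
A maximizer inside $O$ is a critical point of $\ell_T$. It is therefore the unique fixed point of $M_T$ in $O$, and the theorem follows.\qed

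\section{Two extensions}\label{sec-ext}

\subsection{Discrete time and arbitrary symmetric noise}
Let $(S_i)$ be a stationary symmetric chain on $\{-1,1\}$ with $\E S_iS_{i+1}=\rho_0\in(-1,1)$. Given the chain, the observations $X_i$ are independent, with known, distinct, positive densities $f_{S_i}$. Put $w_i=\frac12\log(f_1/f_{-1})(X_i)$. We assume that the channel is \emph{symmetric}: the conditional law of $W=S_iw_i$ does not depend on $S_i$. Equivalently, the measure $e^{-w}\P(W\in dw)$ is even. The binary symmetric channel and additive noise with an even density are examples.

Let $\ell(\rho)$ be the limit of the expected log-likelihood ratio of the model $\rho$ against the model $0$, per observation. The population Baum--Welch map $M(\rho)$ is the limit of the expected posterior mean of $n^{-1}\sum_{i\le n}S_iS_{i+1}$, the posterior being computed in the model $\rho$.

\begin{thm}\label{thm-disc}
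We have $(\rho_0-\rho)\ell'(\rho)>0$ for all $\rho\in(-1,1)\setminus\{\rho_0\}$. The iterates $M^j(\rho)$ converge monotonically to $\rho_0$ from every $\rho\in(-1,1)$.
\end{thm}

\begin{proof}
The filter is $x_i=\tanh z_i$, where $z_i=\operatorname{artanh}(\rho\tanh z_{i-1})+w_i$. This recursion is a $|\rho|$-contraction. So $S_iz_i$ has a limit law, continuous in $\rho$, which satisfies
$$
Z\overset{d}=Z^-+W,\qquad\tanh Z^-=\rho\sigma\tanh Z .
$$
Here $Z$, $\sigma$, $W$ on the right are independent, and $\sigma$ is a random sign with mean $\rho_0$. Define $U$, $m$ and $\delta=\delta(Z)$ as in Section \ref{sec-idea}.

Let $x'_{i+1}$ be the filter run backwards from the last observation to $X_{i+1}$. As a function of the correlation assigned to the pair $(i,i+1)$ alone, the likelihood is proportional to $1+\rho x_ix'_{i+1}$. The variables $S_ix_i$, $S_iS_{i+1}$ and $S_{i+1}x'_{i+1}$ are independent. By reversibility and bounded convergence,
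$$
\ell'(\rho)=\E\frac{\sigma UU'}{1+\rho\sigma UU'}=\odd\rho^{k-1}\big(\rho_0m_k^2-\rho m_{k+1}^2\big),
$$
and $M(\rho)=\rho+(1-\rho^2)\ell'(\rho)$. Put $v_k=\rho_0m_k-\rho m_{k+1}$. Then $\delta_k(Z^-)=\rho^kv_k$ for odd $k$, and
\begin{equation}\label{id-disc}
(\rho_0-\rho)\ell'(\rho)=\odd\rho^{k-1}\big(v_k^2-\rho\rho_0\delta_k^2\big).
\end{equation}

We claim that an observation cannot increase the defect. Let $\varrho$ be the probability measure with characteristic function $1/\cosh$. For any $Z$ with $\E e^{-Z}<\infty$,
\begin{align*}
\|\delta(Z)\|^2&=\frac12\E\,e^{-Z-Z'}\Big(\frac1{\cosh(Z-Z')}-\frac1{\cosh(Z+Z')}\Big)\\
&=\int\big(\E e^{-Z}\sin\omega Z\big)^2\varrho(d\omega).
\end{align*}
The first equality follows by Abel summation and dominated convergence from $(1-U)(1-U')/(1\mp UU')=e^{-Z-Z'}/\cosh(Z\mp Z')$. By the symmetry of the channel,
$$
\E e^{-Z^--W}\sin\omega(Z^-+W)=\E\big[e^{-W}\cos\omega W\big]\,\E\big[e^{-Z^-}\sin\omega Z^-\big].
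$$
Here $Z^-$ is bounded and $\E e^{-W}\le(\E e^{-2W})^{1/2}=1$. Therefore
$$
\|\delta(Z)\|^2\le\|\delta(Z^-)\|^2=\odd\rho^{2k}v_k^2,
$$
and \eqref{id-disc} is at least $(1-|\rho_0|)\odd\rho^{k-1}v_k^2$. If this vanishes, then $v_1=0$ and $\delta=0$, so $(\rho_0-\rho)m_2=0$. But $m_2>0$, since $W$ is not constant.

Finally, $M$ is nondecreasing, because the posterior laws form an exponential family with natural parameter $\operatorname{artanh}\rho$ and statistic $\sum S_iS_{i+1}$. Hence $M(\rho)$ lies between $\rho$ and the unique fixed point $\rho_0$, and the iterates converge to it.
\end{proof}

\subsection{Any number of states in strong noise}
Now let $S$ be a stationary continuous time chain with $d\ge2$ states, generator $\Lambda$ and levels $h\in\Real^d$, and let
$$
X_t=\eps\int_0^th(S_r)\,dr+B_t\in\Real .
$$
The parameter is $\theta=(\Lambda,h)$, with all rates positive. By \cite[Section 3.1]{Ch}, the Kullback--Leibler rate is
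\begin{equation}\label{KL}
H_\eps(\theta)=\tfrac12\eps^2\,\E Y^2,\qquad Y=h^*\pi^\theta_0-h_0^*\pi^{\theta_0}_0,
\end{equation}
where $(\pi^\theta,\pi^{\theta_0})$ is the stationary pair of Wonham filters.

Let $r(t)$ be the covariance function of $h(S)$. Its Laplace transform is a ratio $N/P$ of polynomials, with $P$ monic and $\deg N<\deg P=d-1$. Call $\theta$ \emph{regular} if the levels are distinct and $N$, $P$ are coprime. Regular models form an open dense set.

\begin{thm}\label{thm-d}
Let $\theta_0$ be regular and let $\K$ be a compact set of regular models. For all sufficiently small $\eps>0$, every critical point of $H_\eps$ in $\K$ coincides with $\theta_0$ up to a relabeling of the states.
\end{thm}

The proof combines two known ideas. In strong noise the likelihood matches moments order by order, as shown for mixtures in \cite{KB}. At the second order we use the interpolation argument of \cite{ML,AS}.

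\begin{proof}
\emph{Coordinates.} Let $\bar\pi$ be the stationary law, $\mu=h^*\bar\pi$, and $E=\{y\in\Real^d:\mathbf 1^*y=0\}$. In the decomposition $\Real^d=\Real\bar\pi\oplus E$,
\begin{equation}\label{blocks}
\Lambda^*=\begin{pmatrix}0&0\\0&A\end{pmatrix},\qquad
\diag(h)=\mu I+\begin{pmatrix}0&\mathbf c\\ \mathbf b&K\end{pmatrix},
\end{equation}
and $r(t)=\mathbf ce^{tA}\mathbf b$. Put $\kappa(t,s)=\mathbf ce^{tA}Ke^{sA}\mathbf b$.

For regular $\theta$ the triple $(A,\mathbf b,\mathbf c)$ is controllable and observable. In the basis $\mathbf b,A\mathbf b,\dots,A^{d-2}\mathbf b$ it is a smooth function of the vector $\xi\in\Real^{2d-2}$ of coefficients of $N$ and $P$. The linear map $K\mapsto\kappa$ is injective.

The model is recovered from $(\mu,\xi,K)$ up to relabeling: pass to the eigenbasis of the second matrix in \eqref{blocks}, scaling each eigenvector to have first coordinate $1$. As the levels are distinct and the rates are positive, the same recipe turns every nearby triple smoothly into a regular model. So $(\mu,\xi,K)$ are local coordinates.

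\emph{Expansion.} In terms of the innovation Brownian motion $\bar B$ of the true model, $y=\pi^\theta-\bar\pi$ solves
\begin{equation}\label{y}
y_t=\eps\int_{-\infty}^te^{(t-s)A}\big(\mathbf b+Ky_s-y_s\,\mathbf cy_s\big)\big(d\bar B_s-\eps Y_s\,ds\big),
\end{equation}
where $Y_s=h^*\pi_s^\theta-h_0^*\pi_s^{\theta_0}$. The true filter solves the same equation with $\theta=\theta_0$. For small $\eps$, the map $(\eps,\theta)\mapsto Y\in L^2$ is of class $C^4$ (Appendix \ref{sec-app}). Iterating \eqref{y} twice, we obtain
\begin{equation}\label{exp}
Y=\Big(1-\eps^2\!\int_0^\infty\! r\Big)(\mu-\mu_0)+\eps I_1(r-r_0)+\eps^2I_2(\kappa-\kappa_0)+O(\eps^3),
\end{equation}
where
$$
I_1(f)=\int_{-\infty}^0f(-t)\,d\bar B_t,\qquad I_2(f)=\int_{-\infty}^0\int_{-\infty}^tf(-t,t-s)\,d\bar B_s\,d\bar B_t .
$$
The remainder bound holds in $L^2$, locally uniformly in $\theta$, and also for the first derivatives in $\theta$.

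\emph{Critical points.} Suppose that $\eps_j\to0$ and that $\theta_j\to\theta_*\in\K$ are critical points which are not relabelings of $\theta_0$. By \eqref{exp}, the derivatives $\partial_\mu Y$, $\eps^{-1}\partial_\xi Y$, $\eps^{-2}\partial_KY$ converge to
$$
1,\qquad I_1(\partial_\xi r),\qquad I_2(\partial_K\kappa),
$$
evaluated at $\theta_*$. Let $\mathcal V$ be the span of these limits. By coprimality, the Laplace transforms of the functions $\partial_\xi r$ form a basis of $\{R/P_*^2:\deg R<2d-2\}$. So the limits are linearly independent. At a critical point $Y$ is orthogonal to its derivatives. Hence
\begin{equation}\label{orth}
\text{the projection of $Y$ on $\mathcal V$ has norm }o\big(\|Y\|_{L^2}\big).
\end{equation}

Assume $r_*\ne r_0$. Then $Y=(\mu-\mu_0)+\eps I_1(r_*-r_0)+o(\eps)$, and \eqref{orth} forces $r_*-r_0$ to be orthogonal to all $\partial_\xi r$ in $L^2(0,\infty)$. This says that the Laplace transform of $r_*-r_0$ vanishes at the $2d-2$ roots of $P_*(-s)^2$, counted with multiplicity. Its numerator $N_*P_0-N_0P_*$ has degree less than $2d-2$. So $r_*=r_0$, a contradiction.

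Thus $\xi_*=\xi_0$. We claim that
\begin{multline*}
Y=(\mu-\mu_0)+\eps I_1(\partial_\xi r)\cdot(\xi-\xi_0)+\eps^2I_2(\partial_K\kappa)\cdot(K-K_0)\\
+o\big(|\mu-\mu_0|+\eps|\xi-\xi_0|+\eps^2|K-K_0|\big).
\end{multline*}
If $(\mu_*,K_*)\ne(\mu_0,K_0)$, this follows from \eqref{exp}, since $\kappa$ is linear in $K$. Otherwise $\theta_*$ is a relabeling of $\theta_0$, so $Y$ vanishes at $\theta_*$, and we integrate its derivatives along the coordinate segment from $\theta_*$ to $\theta_j$.

The main term lies in $\mathcal V$. Its norm is comparable to the nonzero quantity inside $o(\cdot)$. This contradicts \eqref{orth}.
\end{proof}

\section{An example}\label{sec-ex}

With known levels and more than two states, a wrong assignment of states to levels can trap the algorithm. Take $d=3$, $\eps=1$ and the known levels $h=(-\eta,\eta,1)$. Let the six rates range over $\bar\varTheta=[1/2,4]^6$, and let the maximization step of EM be performed over $\bar\varTheta$. Let the true generator $\Lambda_0$ be symmetric, with $\lambda_{12}=1$, $\lambda_{13}=2$, $\lambda_{23}=3$.

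\begin{prop}\label{prop-ex}
For all small $\eta>0$ the MLE is consistent. However, there is a nonempty open set of starting points from which, with probability tending to one, all EM iterates satisfy $\lambda_{13}>\lambda_{23}$.
\end{prop}

\begin{proof}
Denote the rate \eqref{KL} by $H(\Lambda,\eta)$. By the proof of \cite[Lemma 3.6]{Ch}, it is the limit of its finite time versions, uniformly for $\Lambda\in\bar\varTheta$ and $\eta\in[0,1/2]$. So it is continuous.

If $H=0$, the two stationary filters predict the same drift. Then $\pi^\theta$ solves its own Wonham equation driven by $\bar B$, and $X$ has the law prescribed by the stationary model $\Lambda$. Deconvolving the noise, we see that $h(S)$ has the same law under $\Lambda$ and $\Lambda_0$. For $\eta\in(0,1/2]$ this forces $\Lambda=\Lambda_0$.

Let $\eta=0$. On the wall $\mathcal W=\{\lambda_{13}=\lambda_{23}\}\cap\bar\varTheta$ the process $h(S)$ is a two-state Markov chain, so its covariance is a single exponential. This fails for the symmetric generator $\Lambda_0$, because $(-1,-1,2)$ is not an eigenvector of it. Thus $\min_{\mathcal W}H>0$. On the other hand, $H$ vanishes at the generator $\Lambda_0'$ obtained by exchanging states $1$ and $2$, which lies on the other side of the wall. By continuity, $\sup_OH<\min_{\mathcal W}H$ for a small ball $O$ around $\Lambda'_0$ and all small $\eta$.

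By \cite[Section 3.1]{Ch}, $\ell_T(\Lambda)-\ell_T(\Lambda_0)\to-H$ in probability. The convergence is uniform on $\bar\varTheta$, since $\ell_T+\sum_{i\ne j}\lambda_{ij}$ is convex in the logarithms of the rates (see \cite[Theorem II.1]{AG}). This gives consistency, and also $\inf_O\ell_T>\max_{\mathcal W}\ell_T$ with probability tending to one.

The auxiliary function of EM is concave in $\Lambda$. So, on the whole segment between an iterate and its successor, $\ell_T$ is at least its value at the former. An orbit started in $O$ therefore never crosses $\mathcal W$.
\end{proof}

\section{A discussion}\label{sec-dis}

The symmetry of the telegraph signal is used in an essential way. The forms in Lemma \ref{lem-grad} have alternating signs, and symmetry confines the calibration defect to odd indices, where the sign is constant. For two states with unequal rates, the defect has components of both parities. We have not been able to settle that case at an arbitrary noise level. Nor do we treat an unknown channel in discrete time.

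Theorem \ref{thm-d} needs no symmetry, but it is perturbative. It does not by itself imply convergence of EM, whose orbits might approach irregular models. Together with Proposition \ref{prop-ex}, it raises the question whether a chain with unknown scalar levels can have a regular spurious maximum at any noise level. Finally, Theorem \ref{thm-em} gives no bound on the observation time needed for a given $\theta_0$ and $\K$.

\appendix
\section{Regularity of the filters}\label{sec-app}

\begin{proof}[Proof of Lemma \ref{lem-reg}]
All bounds below are uniform in $t\ge0$ and in $\theta$ from a compact set. By the It\^o formula, the drift of $\cosh(rz_t)$ is at most $C-\cosh(rz_t)$. So all exponential moments of $z_t$ are bounded. As $|\tanh z|^n\le\exp(-ne^{-2|z|})\le C_rn^{-r}e^{2r|z|}$, the moments of $|\tanh z_t|$ decay as claimed.

Two solutions of \eqref{filter} driven by the same path approach each other at least as fast as $e^{-2\lambda t}$. This yields a stationary ergodic solution $\check z$ with the same bounds, and $z_t-\check z_t\to0$.

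The process $z-h\cdot X$ solves an ordinary differential equation, so $z_t$ is smooth in $\theta$. Any partial derivative $y$ of $z$ satisfies
$$
dy_t=-2\lambda\cosh(2z_t)\,y_t\,dt+R_t\,dt,
$$
where $R_t$ is a polynomial in $\lambda$, $e^{\pm2z_t}$ and derivatives of lower order. The only exception is $y=\partial z/\partial h_i$, whose forcing term is $dX^i_t$. In that case subtract the solution of $d\zeta_t=-\zeta_tdt+dX^i_t$, $\zeta_0=0$, which has bounded moments. The difference solves an equation of the displayed form, with $R_t=(1-2\lambda\cosh2z_t)\zeta_t$.

A solution of the displayed equation is bounded by $\int_0^te^{-2\lambda(t-s)}|R_s|ds$. By induction, all derivatives of $z_t$ have bounded moments of all orders. In particular, $m_n$ is locally Lipschitz in $\theta$.

By \eqref{lik} and the ergodic theorem, $\ell_T(\theta)$ converges in probability to \eqref{ell}. The It\^o formula also gives
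$$
\ell_T=\frac1T\log\cosh z_T+\frac\lambda T\int_0^T(\cosh2z_t-1)\,dt-\frac{|h|^2}2 .
$$
So all derivatives of $\ell_T$ are bounded in $L^2$ for $T\ge1$. By the Sobolev inequality, $\ell_T$ is bounded in probability in $C^3$ on compacts. Convergence in $C^2$ follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proof}[Smoothness of $Y$ in \eqref{y}]
Start the two filters at time $-n$ from their stationary vectors. They stay in the simplex. So the polynomial integrands in \eqref{y} may be cut off to be bounded with all their derivatives, and the solution is smooth in $(\eps,\theta)$, see \cite{Ku}.

The kernel $e^{tA}$ and its derivatives in $\theta$ decay exponentially, locally uniformly in $\theta$. By the Burkholder inequality, the corresponding ordinary and stochastic convolutions are bounded in the norms $\sup_t\|\cdot\|_{L^r}$, $2\le r\le10$.

Differentiate the pair of equations $j\le5$ times. The derivative of order $j$ appears on the right through a linear operator of norm $O(\eps)$. The other terms are convolutions of bounded multiples of products of lower derivatives, of total order at most $j$. By the H\"older inequality and induction, for small $\eps$ the derivatives of order $j$ are bounded in $L^{10/j}$, uniformly in $t$ and $n$.

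The same estimate with a small exponential weight in time shows that the solutions at time $0$ converge in $L^2$ as $n\to\infty$, locally uniformly in $(\eps,\theta)$. Their derivatives up to the fifth order are bounded in $L^2$, so the limit is of class $C^4$.
\end{proof}

\end{document}
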